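\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem*{th1}{Theorem}
\newtheorem*{lm1}{Lemma 1}
\newtheorem*{lm2}{Lemma 2}
\newtheorem*{cr1}{Corollary}

\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title[Permutations and mixed commutator factorizations]
{Permutations and mixed commutator factorizations in free products of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a free group, a high power of a nontrivial element is never a product of
few commutators. Ivanov and Klyachko established a sharp and very general
version of this fact for free products of groups. We give a short
self-contained proof of their theorem, including the case of factors with
torsion. The proof counts cycles of permutations and uses no surfaces,
diagrams or car motions.
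\end{abstract}

\maketitle

\section{Introduction}

By a classical result of Sch\"utzenberger \cite{Sch59}, the equation
$[x,y]=z^n$ with $n\ge 2$ forces $z=1$ in a free group. Comerford, Edmunds,
and Rosenberger \cite{CER94} studied this equation in free products of groups,
and Ivanov and Klyachko \cite{IK} found the following far-reaching extension.
The purpose of this note is to give it a simple proof.

\begin{th1}[\cite{IK}]
Let $\FF$ be the free product of groups $G_\al$, $\al\in I$, and let
$h_1,\dots,h_m$, $m\ge 1$, belong to a single conjugacy class of $\FF$ that
meets no free factor. Let $n_1,\dots,n_m$ be positive integers. Assume that
the groups $G_\al$ are torsion free or, more generally, that this class
contains a cyclically reduced word all of whose letters have order greater
than $n_1+\dots+n_m$. If
$$
h_1^{n_1}\dots h_m^{n_m}=c_1\dots c_k\, d_1\dots d_\ell ,
$$
where $k,\ell\ge 0$, each $c_i$ is a commutator and each $d_i$ is conjugate
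into a free factor, then
$$
\sum_{j=1}^m (n_j-1)\le 2k+\ell-2 .
$$
\end{th1}

This bound cannot be improved. Writing $[a,b]:=a^{-1}b^{-1}ab$, Culler
\cite{Cull81} showed that $k$ commutators suffice to express $[a,b]^{2k-1}$.
Comerford, Comerford, and Edmunds \cite{CCE91} conjectured that no larger
exponent is possible for a nontrivial element of a free group. Duncan and
Howie \cite{DH91} confirmed this in the wider setting of free products of
locally indicable groups. The case $m=1$, $\ell=0$ of the Theorem extends
their statement as follows.

\begin{cr1}[\cite{IK}]
Let $n\ge 2k\ge 2$ and let every nontrivial element of every $G_\al$ have
order greater than $n$. If $z\in\FF$ and $z^n$ is a product of $k$
commutators, then $z$ is conjugate into a free factor.
\end{cr1}

The proof of the Theorem in \cite{IK} passes to two free factors, builds a
diagram on a closed surface, makes it reduced by an induction involving three
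kinds of surgery, and then invokes Klyachko's car-crash lemma \cite{Kl93},
\cite{Kl97}, \cite{Kl05}. Independently, Chen \cite{C} treated the case
$\ell=0$ by means of admissible surfaces and a linear programming estimate for
stable commutator length. His inequality has an additional term
$\lfloor 2n/N\rfloor$, where $n=\sum_j n_j$ and $N$ is the least order of a
letter, and this term need not vanish when $N>n$. Bereznyuk and Klyachko
\cite{BK} obtained the term $2\lfloor n/N\rfloor$ for all $\ell$, using the
diagrams of \cite{IK} and a stronger car-crash lemma. We do not consider here
the range $N\le n$, which lies outside the Theorem. For other approaches to
sharp lower bounds on stable commutator length, see \cite{CH}, \cite{H},
\cite{M}.

We work with an integer $\chi(w_1,\dots,w_m)$, defined for arbitrary words as
a maximum over permutations of their letters. The main point is Lemma~1: a
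single transposition adapts a maximizing permutation to any elementary
reduction of a word, and so $\chi$ depends on conjugacy classes only. This
takes the place of the construction and reduction of diagrams. The car-crash
lemma is replaced by a count of ascents, Lemma~2, and the Theorem follows by
comparing two estimates for $\chi(h_1^{n_1},\dots,h_m^{n_m})$.

Several ideas are borrowed. The definition of $\chi$ is modeled on the
computation of commutator length in free groups through pairings of letters,
due to Goldstein and Turner \cite{GT}, Culler \cite{Cull81}, and Bardakov
\cite{B}, see also \cite{BIF}. Lemma~2 is a permutation form of Chen's count
of descending edges \cite[Sect.~2]{C}, see also \cite[Sect.~3]{C}, and the
hypothesis on orders enters it in the same way as in \cite[Sect.~4]{IK}.
No result of these papers is used in the proof.

Sect.~2 introduces $\chi$ and establishes its invariance. Ascents are counted
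in Sect.~3, and the Theorem is deduced in Sect.~4.

\section{Preliminaries}

A {\em letter} is an element of the disjoint union of the groups $G_\al$, and
a letter from $G_\al$ has {\em type} $\al$. In particular, there is a trivial
letter $1_\al$ of each type. A {\em word} is a nonempty finite sequence of
letters. By the definition of a free product, two words represent the same
element of $\FF$ if and only if they are connected by a sequence of the
following moves and their inverses.

\begin{enumerate}
\item[(R1)] Replace two adjacent letters $a,b$ of the same type by the single
letter $ab$.
\item[(R2)] Replace a letter $1_\al$ by a letter $1_\beta$.
\end{enumerate}

Note that (R2) followed by (R1) deletes a trivial letter from any word of
length at least two. A word is {\em cyclically reduced} if its letters are
nontrivial and each of them differs in type from the cyclically next one.
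A conjugacy class that meets no free factor is represented by such a word,
namely, by any shortest word that represents an element of the class.
\smallskip

Let $w_1,\dots,w_m$ be words and let $X$ be the set of all {\em positions} in
them, so that $|X|$ is the sum of their lengths. Let $\ph(x)$ denote the
letter at a position $x$. The type of $x$ is that of $\ph(x)$. The
{\em shift} $\sigma$ is the permutation of $X$ that takes each position to the
cyclically next position of the same word. We compose permutations from right
to left and write $\cyc(\rho)$ for the number of cycles of a permutation
$\rho$. Fixed points always count as cycles.

A permutation $\pi$ of $X$ is {\em admissible} if it preserves types. The
{\em label} of a cycle $(x_1\,x_2\dots x_s)$ of such a permutation is the
product $\ph(x_1)\ph(x_2)\dots\ph(x_s)$. It lies in one of the groups $G_\al$
and is well defined up to conjugacy. We call the cycle {\em null} if its label
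is trivial and let $\nu(\pi)$ be the number of null cycles of $\pi$. Set
$$
e(\pi):=\nu(\pi)-|X|+\cyc(\pi^{-1}\sigma),
\qquad
\chi(w_1,\dots,w_m):=\max_\pi e(\pi),
$$
where the maximum is taken over all admissible $\pi$. The permutations that
attain it are called {\em optimal}.

For example, let $a,b$ be letters of different types. For the word
$a^{-1}b^{-1}ab$ and $\pi=(1\,3)(2\,4)$, we get $e(\pi)=2-4+1=-1$, the Euler
characteristic of a punctured torus. This explains the notation $\chi$, but no
topological interpretation will be needed.
\smallskip

Recall how a transposition $t=(x\ y)$ affects the cycles of a permutation
$\pi$. One of $\pi$, $\pi t$ has a cycle $(x_1\dots x_p\, y_1\dots y_q)$ with
$x_p=x$, $y_q=y$, the other has the two cycles $(x_1\dots x_p)$,
$(y_1\dots y_q)$ in its place, and the remaining cycles are the same. This has
two consequences.

\begin{enumerate}
\item[(T1)] $\cyc(t\pi)=\cyc(\pi t)=\cyc(\pi)\pm1$, and the sign is plus when
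$x,y$ lie in the same cycle of $\pi$.
\item[(T2)] If $\pi$ is admissible and $x,y$ have the same type, then $\pi t$
is admissible and $|\nu(\pi t)-\nu(\pi)|\le 1$.
\end{enumerate}

For (T1), note that $t\pi$ is conjugate to $\pi t$. For (T2), note that if
both short cycles are null, then so is the long one.

\begin{lm1}
The number $\chi(w_1,\dots,w_m)$ depends only on the conjugacy classes of the
elements of $\FF$ represented by $w_1,\dots,w_m$.
\end{lm1}

\begin{proof}
Write $\rho:=\pi^{-1}\sigma$. When $\pi$ is replaced by $\pi t$, where $t$ is
a transposition, $\rho$ is replaced by $t\rho$. We first check that neither
move changes $\chi$.
\smallskip

Move (R1): Let $x$ and $y=\sigma x$ be the positions of the letters $a$ and
$b$. We claim that some optimal permutation takes $x$ to $y$. Suppose that
$\pi$ is optimal and $\pi x\ne y$. Then $\rho x=\pi^{-1}y$ differs from $x$
and has the same type. Put $t:=(x\ \rho x)$. By (T1) and (T2),
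$$
\cyc(t\rho)=\cyc(\rho)+1,\qquad \nu(\pi t)\ge\nu(\pi)-1 .
$$
Hence $\pi t$ is also optimal, and it takes $x$ to $y$, as claimed.

The move removes the position $x$ and writes the letter $ab$ at $y$. Erasing
$x$ from its cycle gives a bijection $\pi\mapsto\pi'$ from the admissible
permutations of $X$ with $\pi x=y$ onto all admissible permutations of
$X':=X\setminus\{x\}$, and this bijection preserves the labels of cycles. The
same erasure turns $\sigma$ into the new shift $\sigma'$. As $\pi'$ and
$\sigma'$ are the restrictions to $X'$ of $(x\ y)\pi$ and $(x\ y)\sigma$, the
permutation $(\pi')^{-1}\sigma'$ is $\rho$ with its fixed point $x$ removed.
Thus $\nu$ is unchanged, while $|X|$ and $\cyc(\rho)$ both drop by one.
Therefore, $e(\pi')=e(\pi)$ and the two maxima are equal.
\smallskip

Move (R2): Let $x$ be the position of the trivial letter. We claim that some
optimal permutation fixes $x$. Suppose that $\pi$ is optimal and $\pi x\ne x$,
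and put $t:=(x\ \pi^{-1}x)$. Passing to $\pi t$ takes $x$ out of its cycle,
which keeps its label, and creates a new null cycle $(x)$. Together with (T1),
this gives
$$
\nu(\pi t)=\nu(\pi)+1,\qquad \cyc(t\rho)\ge\cyc(\rho)-1 .
$$
Hence $\pi t$ is also optimal, and it fixes $x$, as claimed. The claim applies
both before and after the move. For a permutation that fixes $x$, the move
affects neither admissibility nor the value of $e$, so the two maxima are
again equal.
\smallskip

Thus $\chi$ depends only on the elements of $\FF$ represented by the words.
Finally, a cyclic permutation of a word merely renames the positions, and the
word $v^{-1}wv$ has the cyclic permutation $wvv^{-1}$, which equals $w$ in
$\FF$. Lemma~1 is proved.
\end{proof}

From now on we allow elements of $\FF$ as arguments of $\chi$.

\section{Counting Ascents}

The next lemma rests on the fact that a nonconstant integer function on a
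cycle has an {\em ascent}, that is, it strictly increases at some step of the
cycle.

\begin{lm2}
Let $n_1,\dots,n_m$ be positive integers with sum $n$, and let
$u=a_1\dots a_r$ be a cyclically reduced word whose letters all have order
greater than $n$. Then
$$
\chi(u^{n_1},\dots,u^{n_m})\le -n .
$$
\end{lm2}

\begin{proof}
For $x\in X$, let $\iota(x)\in\{1,\dots,r\}$ be the place of $x$ in its copy
of $u$, so that $\ph(x)=a_{\iota(x)}$. The function $\iota$ takes each value
exactly $n$ times. Let $\pi$ be admissible, put $\rho:=\pi^{-1}\sigma$, and
consider the sets
$$
P:=\{x \mid \iota(x)<\iota(\pi x)\},\qquad
Q:=\{x \mid \iota(\pi x)<\iota(\sigma x)\} .
$$

If $\iota$ is constant on a cycle of $\pi$, then the label of this cycle is
$a_i^s$ for some $i$ and some $s$ with $1\le s\le n$, so the cycle is not
null. Hence $\iota$ has an ascent on every null cycle, and $\nu(\pi)\le|P|$.

The function $f(x):=\iota(\pi x)$ satisfies $f(\rho x)=\iota(\sigma x)$. Since
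$\pi x$ has the type of $x$ and $\sigma x$ does not, $f(\rho x)\ne f(x)$ for
all $x$. Hence $f$ has an ascent on every cycle of $\rho$, and
$\cyc(\rho)\le|Q|$.

If $\iota(x)<r$, then $\iota(\sigma x)=\iota(x)+1$ and $x$ belongs to exactly
one of $P,Q$. If $\iota(x)=r$, then $\iota(\sigma x)=1$ and $x$ belongs to
neither. Therefore, $|P|+|Q|=|X|-n$ and
$e(\pi)\le |P|-|X|+|Q|=-n$.
\end{proof}

\section{Proof of Theorem}

The following properties hold for all $g,h\in\FF$.

\begin{enumerate}
\item[(C1)] $\chi(1)=1$.
\item[(C2)] $\chi(g,d)\ge\chi(g)$ whenever $d$ is conjugate into a free
factor.
\item[(C3)] $|\chi(gh,\dots)-\chi(g,h,\dots)|\le1$, where the dots stand for
the same, possibly empty, list of further arguments.
\end{enumerate}

To see (C1), represent $1$ by a single trivial letter. In (C2), Lemma~1 lets
us assume that $d$ is a single letter. Extend an optimal permutation for $g$
by fixing the new position. This adds one to both $|X|$ and
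$\cyc(\pi^{-1}\sigma)$ and does not decrease $\nu(\pi)$. In (C3), represent
$gh$ by the concatenation of words for $g$ and $h$. The two lists of words
then have the same positions, admissible permutations and null cycles. Their
shifts differ by a transposition, so (T1) applies.

It follows that multiplication by an element $d$ conjugate into a free factor
lowers $\chi$ by at most one, and multiplication by a commutator $[v,w]$ lowers
it by at most two:
\begin{align*}
\chi(gd)&\ge\chi(g,d)-1\ge\chi(g)-1,\\
\chi(g[v,w])&\ge\chi(gv^{-1},w^{-1}vw)-1=\chi(gv^{-1},v)-1\ge\chi(g)-2 .
\end{align*}
Here the equality is due to Lemma~1. Starting from (C1), we obtain
\begin{equation}\label{e1}
\chi(c_1\dots c_k\, d_1\dots d_\ell)\ge 1-2k-\ell .
\end{equation}

Now let $n:=\sum_j n_j$ and let $u$ be a cyclically reduced word conjugate to
the elements $h_j$ whose letters have order greater than $n$. Applying in turn
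Lemma~2, Lemma~1, property (C3) $m-1$ times, and the inequality \eqref{e1}, we
get
\begin{align*}
-n&\ge\chi(u^{n_1},\dots,u^{n_m})=\chi(h_1^{n_1},\dots,h_m^{n_m})\\
&\ge\chi(h_1^{n_1}\dots h_m^{n_m})-(m-1)\ge 2-2k-\ell-m .
\end{align*}
Thus $\sum_j(n_j-1)=n-m\le 2k+\ell-2$, and the Theorem is proved. \qed

\begin{thebibliography}{99}

\bibitem{B}
V. G. Bardakov,
{\em Computation of commutator length in free groups},
Algebra and Logic {\bf 39}(2000), 224--251.

\bibitem{BIF}
L. Bartholdi, S. O. Ivanov, and D. Fialkovski,
{\em On commutator length in free groups},
Groups Geom. Dyn. {\bf 18}(2024), 191--202.

\bibitem{BK}
V. Yu. Bereznyuk and A. A. Klyachko,
{\em Commutator length of powers in free products of groups},
Proc. Edinburgh Math. Soc. {\bf 65}(2022), 102--119.
See also {\tt arXiv:2008.02861}.

\bibitem{C}
L. Chen,
{\em Spectral gap of scl in free products},
Proc. Amer. Math. Soc. {\bf 146}(2018), 3143--3151.
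See also {\tt arXiv:1611.07936}.

\bibitem{CH}
L. Chen and N. Heuer,
{\em Spectral gap of scl in graphs of groups and $3$-manifolds},
{\tt arXiv:1910.14146}.

\bibitem{CCE91}
J. A. Comerford, L. P. Comerford, and C. C. Edmunds,
{\em Powers as products of commutators},
Comm. Algebra {\bf 19}(1991), 675--684.

\bibitem{CER94}
L. P. Comerford, C. C. Edmunds, and G. Rosenberger,
{\em Commutators as powers in free products of groups},
Proc. Amer. Math. Soc. {\bf 122}(1994), 47--52.

\bibitem{Cull81}
M. Culler,
{\em Using surfaces to solve equations in free groups},
Topology {\bf 20}(1981), 133--145.

\bibitem{DH91}
A. J. Duncan and J. Howie,
{\em The genus problem for one-relator products of locally indicable groups},
Math.~Z. {\bf 208}(1991), 225--237.

\bibitem{GT}
R. Z. Goldstein and E. C. Turner,
{\em Applications of topological graph theory to group theory},
Math.~Z. {\bf 165}(1979), 1--10.

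\bibitem{H}
N. Heuer,
{\em Gaps in scl for amalgamated free products and RAAGs},
Geom. Funct. Anal. {\bf 29}(2019), 198--237.
See also {\tt arXiv:1802.01107}.

\bibitem{IK}
S. V. Ivanov and A. A. Klyachko,
{\em Quasiperiodic and mixed commutator factorizations in free products of
groups},
Bull. London Math. Soc. {\bf 50}(2018), 832--844.
See also {\tt arXiv:1702.01379}.

\bibitem{Kl93}
A. A. Klyachko,
{\em A funny property of a sphere and equations over groups},
Comm. Algebra {\bf 21}(1993), 2555--2575.

\bibitem{Kl97}
A. A. Klyachko,
{\em Asphericity tests},
Internat. J. Algebra Comp. {\bf 7}(1997), 415--431.

\bibitem{Kl05}
A. A. Klyachko,
{\em The Kervaire--Laudenbach conjecture and presentations of simple groups},
Algebra and Logic {\bf 44}(2005), 219--242.

\bibitem{M}
A. Marchand,
{\em From letter-quasimorphisms to angle structures and spectral gaps for scl},
{\tt arXiv:2402.13856}.

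\bibitem{Sch59}
M. P. Sch\"utzenberger,
{\em Sur l'\'equation $a^{2+n}=b^{2+m}c^{2+p}$ dans un groupe libre},
C. R. Acad. Sci. Paris {\bf 248}(1959), 2435--2436.

\end{thebibliography}
\end{document}
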